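\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Flat singularities of entire solutions]{Flat singularities of entire solutions of Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the affine subspaces on which an entire $k$-convex function with $\sigma_k(D^2u)\ge1$ can be affine. Subspaces large enough to force a singularity exist if and only if $(k-2)(n-k-1)>2$, and so first appear in dimension seven. In that range we construct almost convex singular solutions, homogeneous of degree two, whose right-hand sides lie between positive constants. In the complementary range we obtain a Liouville theorem. A three-point maximum principle shows that, under quadratic growth, the maximal subspaces of this kind are parallel.
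\end{abstract}

\maketitle

\section{Introduction}

Maximum principles involving three collinear points have long been used to prove convexity of solutions, notably by Korevaar \cite{Ko83} and by Alvarez, Lasry and Lions \cite{ALL97}. Recently Hung, Liu and Trudinger \cite{HLT} used one, with a movable middle point, to prove interior second derivative estimates for the quadratic Hessian and Monge-Amp\`ere equations. In this paper we study the obstruction to such estimates for the equations in between,
\begin{equation}\label{eq:main}
S_k[u]:=\sigma_k\big(\lambda(D^2u)\big)=f>0,\qquad \lambda(D^2u)\in\Gamma_k ,
\end{equation}
where $2\le k\le n$ and $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$.

For $k=2$ and $f=1$, Li and Wu \cite{LW} proved the purely interior Hessian estimate in all dimensions. For $k\ge3$ it fails, by the examples of Pogorelov \cite{Po78} and Urbas \cite{Ur90}, which vanish on a disc of dimension $n-k+1$. These examples are local. For Liouville theorems, one needs to know whether the same singularity can occur in an \emph{entire} solution, such as the blow-down of a smooth one.

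We call an affine subspace $P\subset\R^n$ a \emph{flat} of $u$ if $\dim P\ge n-k+1$ and $u|_P$ is affine. A matrix in $\Gamma_k$ has positive trace on every subspace of such dimension. Thus a solution of \eqref{eq:main} is not $C^2$ near any point of a flat. Smaller subspaces force no singularity, as $x_1^2+\dots+x_k^2$ shows.

For convex functions the situation is well understood. The contact set with a supporting plane is convex, and if it contains a line then the function is affine along all parallel lines. Hence a convex entire solution has no flat. Caffarelli \cite{Ca93} showed that for the Monge-Amp\`ere equation the contact set has dimension less than $n/2$; see \cite{Hu} for singular sets of convex solutions of \eqref{eq:main}. We ask what survives without convexity. Differential inequalities are understood in the viscosity sense, recalled in Section 2.

Our first result says that a $k$-convex function of quadratic growth satisfies the convexity inequality on every segment joining two flats.

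\begin{theorem}\label{thm:convex}
Let $u\in C^0(\R^n)$ be $k$-convex, with $u\le B(1+|x|^2)$ for some constant $B$. Let $P_1,P_2$ be flats of $u$, parallel to the linear subspaces $V_1,V_2$. Then
\begin{equation}\label{eq:convex}
u\big(\theta y+(1-\theta)z\big)\le\theta u(y)+(1-\theta)u(z)
\qquad\forall\,y\in P_1,\ z\in P_2,\ \theta\in(0,1),
\end{equation}
and $P_1+V_2$ is a flat. In particular, all maximal flats of $u$ are translates of one linear subspace.
\end{theorem}

The dimension $n-k+1$ cannot be lowered in general; see Remark \ref{rem:st}. Our main result determines the possible dimensions of a flat. It requires no growth condition.

\begin{theorem}\label{thm:dim}
Let $1\le j<k\le n$. There is a function $u\in C^0(\R^n)$ satisfying $S_k[u]\ge1$ and having a flat of codimension $j$ if and only if
\begin{equation}\label{eq:cond}
\frac1{k-j}-\frac1j>\frac2{n-j}.
\end{equation}
When \eqref{eq:cond} holds, there are constants $C_0,\Lambda$, depending only on $n$, such that for all small $\varepsilon>0$ the function
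\begin{equation}\label{eq:example}
u(x)=C_0\,|x'|^{2j/k}\big(\varepsilon^{-2}|x'|^2+|x''|^2\big)^{1-j/k},
\qquad x=(x',x'')\in\R^j\times\R^{n-j},
\end{equation}
is such a function. Away from $\{x'=0\}$ it is smooth and satisfies
\[ 1\le S_k[u]\le\Lambda,\qquad D^2u\ge-\Lambda\varepsilon^{2j/k}I. \]
\end{theorem}

Every flat contains one of codimension $k-1$, so we have the following consequence.

\begin{corollary}\label{cor}
There is a continuous entire solution of $S_k[u]\ge1$ with a flat if and only if $(k-2)(n-k-1)>2$. In particular there is none when $n\le6$, while for $n=7$ there is one exactly when $k=3,4,5$.
\end{corollary}

With $l=k-j$ and $p=n-j$, condition \eqref{eq:cond} reads $p>2l$ and $j>pl/(p-2l)$. This is the Serrin range for the Hessian Lane-Emden inequality $\sigma_l(-D^2a)\ge a^j$ in $\R^p$; see Phuc and Verbitsky \cite{PV08}. That inequality arises by separating variables near the flat. It motivates the proof but is not used in it.

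We now turn to the Liouville problem for $S_k[u]=1$. Bao, Chen, Guan and Ji \cite{BCGJ} proved that strictly convex entire solutions with $u\ge b|x|^2-B$, $b>0$, are quadratic. Zhou and Zhu \cite{ZZ} recently removed the growth condition for convex solutions. Hu and Jiao \cite{HJ} kept the lower bound and removed the convexity. For $k=2$, quadratic growth of $|u|$ suffices \cite{LW}. Corollary \ref{cor} allows us to treat solutions which are bounded below quadratically in only $k-1$ variables.

\begin{theorem}\label{thm:liouville}
Suppose that $(k-2)(n-k-1)\le2$, as is the case for every $k$ when $n\le6$. Let $u\in C^\infty(\R^n)$ be a solution of \eqref{eq:main} with $f=1$. If
\begin{equation}\label{eq:growth}
b\,(x_1^2+\dots+x_{k-1}^2)-B\le u(x)\le B(1+|x|^2)
\end{equation}
for some constants $b,B>0$, then $u$ is a quadratic polynomial.
\end{theorem}

\begin{remark}
Chang and Yuan \cite{CY10} conjectured that every semiconvex entire solution of \eqref{eq:main} with $f=1$ is quadratic, and Shankar and Yuan \cite{SY22} proved this for $k=2$. We do not settle that conjecture for $k\ge3$. Nor do we remove the lower bound in \eqref{eq:growth}, since our arguments do not treat curved singular sets. Theorem \ref{thm:dim} does identify a difficulty which any proof of the conjecture must meet when $(k-2)(n-k-1)>2$. For $j=k-1$, the function \eqref{eq:example} satisfies \eqref{eq:growth}, has arbitrarily small semiconvexity constant, and equals its own blow-down. Thus singular blow-downs cannot be excluded by these properties together with arbitrary positive upper and lower bounds for $f$.
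\end{remark}

The paper is organised as follows. Theorems \ref{thm:convex}, \ref{thm:dim} and \ref{thm:liouville} are proved in Sections 2, 3 and 4. Two algebraic lemmas are deferred to the appendices.

\section{Convexity between flats}

We say that a symmetric matrix or quadratic form lies in $\Gamma_k$ if its eigenvalues do. An upper semicontinuous function $u$ is \emph{$k$-convex} if $D^2\varphi(x)\in\overline\Gamma_k$ whenever $\varphi\in C^2$ and $u-\varphi$ has a local maximum at $x$. We write $S_k[u]\ge1$ if in addition $S_k[\varphi](x)\ge1$ at all such points. We use the following standard facts \cite{CNS85,Tr97,TW99}.
\begin{itemize}
\item[(a)] If $M\in\overline\Gamma_k$, its restriction to a subspace of codimension $i<k$ lies in $\overline\Gamma_{k-i}$.
\item[(b)] The sets $\overline\Gamma_k$ and $\{M\in\Gamma_k:\sigma_k(M)\ge1\}$ are closed and convex. A continuous function is $k$-convex, or satisfies $S_k[u]\ge1$, if and only if its mollifications do. Every $k$-convex function is the decreasing limit of its radial mollifications, which are $k$-convex.
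\end{itemize}
Consequently, the restriction of a real-valued $k$-convex function to an affine subspace of codimension $i<k$ is $(k-i)$-convex, and in particular subharmonic.

\begin{lemma}\label{lem:lip}
Let $u\in C^0(\R^n)$ be $k$-convex and vanish on a flat $P$. Let $x_0\in P$, and suppose $u\le H$ in $B_{2R}(x_0)$. Then for every unit vector $\nu\perp P$,
\[ u(x_0+s\nu)\le C(n)Hs/R\qquad(0\le s\le R). \]
\end{lemma}

\begin{proof}
On the half ball $B_{2R}(x_0)\cap(P+\R_+\nu)$, the function $u$ is subharmonic. It therefore lies below the bounded harmonic function with values $0$ on $P$ and $H$ on the curved boundary. Odd reflection and the interior gradient estimate for harmonic functions give the bound.
\end{proof}

\subsection{Three-point function}
Let $u$ be a real-valued $k$-convex function on $\R^n$ with flats $P_1,P_2$. For $y\in P_1$, $z\in P_2$ and $0<\theta<1$, write
\[ x=\theta y+(1-\theta)z,\qquad
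\mathcal N=\theta|y|^2+(1-\theta)|z|^2=|x|^2+\theta(1-\theta)|y-z|^2. \]
Fix $\epsilon_0=n^{-2}$. For $K>0$, define
\begin{equation}\label{eq:Z}
Z(y,z,\theta)=u(x)-\theta u(y)-(1-\theta)u(z)-KT,
\qquad T=\mathcal N-(1-\epsilon_0)|x|^2 .
\end{equation}
Note that $T\ge\epsilon_0\mathcal N\ge\epsilon_0|x|^2$.

\begin{proposition}\label{prop:nomax}
The function $Z$ has no local maximum at which $y\ne z$.
\end{proposition}

\subsection{Estimates by variations}

\begin{proof}[Proof of Proposition \ref{prop:nomax}]
Suppose that $(y,z,\theta)$ is such a maximum. Let $\nu=(y-z)/|y-z|$, and let $\pi_1,\pi_2,\pi$ be the orthogonal projections onto $V_1,V_2,\nu^\perp$. Set
\[ A=\theta\pi_1+(1-\theta)\pi_2,\qquad G=\pi A\pi. \]
Let $E\subset\nu^\perp$ be the range of $G$, let $r=\dim E$, and let $\mu_1,\dots,\mu_r\in(0,1]$ be the eigenvalues of $G|_E$. Then
\begin{equation}\label{eq:trace}
\sum_i\mu_i=\tr A-A\nu\cdot\nu\ge n-k .
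\end{equation}
Hence the integer $m=r-(n-k)$ satisfies $0\le m\le k-1$, and the subspace $W=E\oplus\R\nu$ has codimension $k-1-m$.

We construct a variation which moves the middle point by a prescribed small $\xi\in W$. Let $\zeta\in E$ solve $G\zeta=\pi\xi$. Since $\pi(\xi-A\zeta)=0$, we have $\xi-A\zeta=\tau(y-z)$ for some $\tau\in\R$. Both $\zeta$ and $\tau$ are linear in $\xi$. Consider
\[
\theta\mapsto\theta+\tau,\qquad
y\mapsto y+\frac{\theta\,\pi_1\zeta}{\theta+\tau},\qquad
z\mapsto z+\frac{(1-\theta)\,\pi_2\zeta}{1-\theta-\tau}.
\]
The endpoints remain on their flats, and $x\mapsto x+\xi$. Since $u$ is affine on each flat, $\theta u(y)+(1-\theta)u(z)$ becomes an affine function of $\xi$. Up to an affine function of $\xi$, the term $T$ becomes
\[
\frac{\theta^2|\pi_1\zeta|^2}{\theta+\tau}+\frac{(1-\theta)^2|\pi_2\zeta|^2}{1-\theta-\tau}-(1-\epsilon_0)|\xi|^2=q(\xi)+O(|\xi|^3),
\]
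where
\[ q(\xi)=A\zeta\cdot\zeta-(1-\epsilon_0)|\xi|^2=(G|_E)^{-1}\pi\xi\cdot\pi\xi-(1-\epsilon_0)|\xi|^2. \]

By maximality, the $(m+1)$-convex function $u|_{x+W}$ is touched from above at $x$ by a smooth function with quadratic part $Kq$. Thus $q\in\overline\Gamma_{m+1}$. The eigenvalues of $q/(1-\epsilon_0)$ are $-1$ and
\[ \kappa_i=\frac1{(1-\epsilon_0)\mu_i}-1>0\qquad(1\le i\le r). \]
It follows that
\begin{equation}\label{eq:mode}
\sigma_{m+1}(\kappa)\ge\sigma_m(\kappa).
\end{equation}
On the other hand, \eqref{eq:trace} and $(n-k)(k+1)<n^2$ give
\[
\sum_i\frac{\kappa_i}{1+\kappa_i}=r-(1-\epsilon_0)\sum_i\mu_i\le m+\epsilon_0(n-k)<m+\frac1{m+2}.
\]
By Lemma \ref{lem:darroch}, this contradicts \eqref{eq:mode}.
\end{proof}

\subsection{Control at infinity and the contradiction}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
We apply Proposition \ref{prop:nomax} twice, first to a blow-down and then to $u$ itself. Define
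\[ \bar u(x)=\limsup_{R\to\infty,\ \tilde x\to x}R^{-2}\max\{u(R\tilde x),0\}. \]
This function is upper semicontinuous and homogeneous of degree two, and $0\le\bar u\le B|x|^2$. It is $k$-convex by the stability of viscosity subsolutions \cite[\S6]{CIL92}. Let $\ell_i$ be an affine extension of $u|_{P_i}$. Lemma \ref{lem:lip}, applied to $u-\ell_i$ with $R$ comparable to $1+|x|$, gives
\[ u(x)\le\ell_i(x)+C(1+|x|)\dist(x,P_i). \]
Hence $\bar u=0$ on $V_1\cup V_2$.

We claim that $\bar u=0$ on $V_1+V_2$. Otherwise
\[ K:=\sup\big\{\bar u(x)/T:\ y\in V_1,\ z\in V_2,\ 0<\theta<1,\ |x|=1\big\} \]
is positive and finite. Along a maximising sequence, $T$ and hence $\mathcal N$ are bounded. If $\theta\to0$ along a subsequence, then $|\theta y|\le\sqrt{\theta\mathcal N}\to0$. So $x$ approaches $V_2$ and $\bar u(x)\to0$, which is impossible. Similarly $\theta$ stays away from $1$. Therefore $y,z$ are bounded and the supremum is attained. At the maximising triple $y\neq z$, because $\bar u(x)>0$. By homogeneity, $\bar u(x)-KT\le0$ for all triples, with equality at this one. This contradicts Proposition \ref{prop:nomax} and proves the claim.

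Now fix any $K>0$, and consider the function \eqref{eq:Z} for $u,P_1,P_2$. The middle points stay within a bounded distance of $V_1+V_2$, so the claim gives $u(x)\le o(\mathcal N)$ as $\mathcal N\to\infty$. Also
\[ |\theta u(y)+(1-\theta)u(z)|\le C(1+\sqrt{\mathcal N}). \]
Thus $Z\to-\infty$ as $\mathcal N\to\infty$. If $\mathcal N$ is bounded and $\theta\to0$, then $z$ is bounded, $x-z\to0$ and $\theta u(y)\to0$, so that $\limsup Z\le0$. The same holds as $\theta\to1$, and $Z\le0$ when $y=z$. A positive supremum of $Z$ would therefore be attained at a triple excluded by Proposition \ref{prop:nomax}. Hence $Z\le0$, and letting $K\to0$ we obtain \eqref{eq:convex}.

Finally, choose $V'\subset V_2$ with $V_1+V_2=V_1\oplus V'$. Fix $z_0\in P_2$, and let $L$ be the linear part of $u|_{P_2}$. Taking $z=z_0+e/(1-\theta)$ in \eqref{eq:convex} and letting $\theta\to1$, we get
\[ u(y+e)\le u(y)+L(e)\qquad(y\in P_1,\ e\in V'). \]
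On $P_1+V_2$ the left side is subharmonic and the right side is affine, and the two agree on $P_1$. By the strong maximum principle they agree everywhere, so $P_1+V_2$ is a flat. If $P_1$ and $P_2$ are both maximal, this gives $V_2\subset V_1$ and, by symmetry, $V_1=V_2$.
\end{proof}

\begin{remark}\label{rem:st}
On $\R^k\times\R^k$, the function $u=|x'||x''|$ vanishes on two subspaces of dimension $n-k$, but not on their sum. It belongs to $W^{2,1}_{\rm loc}$. With $h=|x'|/|x''|$, its Hessian has the eigenvalues $\pm1$, together with $h$ and $1/h$, each of multiplicity $k-1$. Thus $S_i[u]=e_i-e_{i-2}$ almost everywhere, where
\[ \sum_ie_iw^i=(1+hw)^{k-1}(1+w/h)^{k-1}. \]
The sequence $(e_i)$ is unimodal and symmetric about $k-1$. Hence $S_i[u]\ge0$ for $i\le k$, and $u$ is $k$-convex by (b).
\end{remark}

\section{The dimension of a flat}

In this section we prove Theorem \ref{thm:dim}. Write
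\[ l=k-j,\qquad p=n-j\ge l,\qquad s=|x'|,\qquad t=|x''|, \]
where $(x',x'')\in\R^j\times\R^p$. Condition \eqref{eq:cond} is equivalent to each of
\begin{equation}\label{eq:equiv}
p(j-l)>2jl,\qquad\Big(\frac pl-2\Big)(j-l)>2l.
\end{equation}
We shall repeatedly use the identity, for vectors in $\R^p$ and $1\le i\le p$,
\begin{equation}\label{eq:radial}
\sigma_i(\kappa,1,\dots,1)=\binom{p-1}{i-1}\Big(\kappa+\frac pi-1\Big).
\end{equation}

The proof has four parts. In \S\ref{S31}, we use only $k$-convexity to show that $u$ is small in a neighbourhood of the flat which narrows at a controlled rate. In \S\ref{S32}, we compare that rate with the one forced by $S_k[u]\ge1$. The case where the two rates agree is treated in \S\ref{S33}. The examples are verified in \S\ref{S34}.

In \S\S\ref{S31}--\ref{S33}, $u\in C^0(\R^n)$ satisfies $S_k[u]\ge1$ and has a flat of codimension $j$. After a rigid motion and the subtraction of an affine function, we may assume that $u=0$ on $\{x'=0\}$. By (b), averaging over $O(j)\times O(p)$ preserves these properties. We may therefore assume that $u=u(s,t)$.

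\subsection{Catenoid barriers}\label{S31}
For $Y,t>0$, define
\[ A_Y(t)=\max\big\{\bar s\in[0,1]:\ u(s,t)\le Ys\ \text{ for }0\le s\le\bar s\big\}. \]
Fix an exponent $\beta$ satisfying
\begin{equation}\label{eq:beta}
\beta>0,\qquad\beta\ge\frac pl-2 .
\end{equation}
For $c>0$ and $t^{\beta+1}>c$, set
\[ \gamma_c(t)=\int_t^\infty\frac{c\,d\tau}{\sqrt{\tau^{2\beta+2}-c^2}},
\qquad\text{so that}\quad\lim_{t\to\infty}t^\beta\gamma_c(t)=\frac c\beta. \]

\begin{lemma}\label{lem:cat}
Let $t_0\ge1$ and $t_0^{\beta+1}>c$. If $A_Y(t_0)\ge\gamma_c(t_0)$, then $A_Y(t)\ge\gamma_c(t)$ for all $t\ge t_0$.
\end{lemma}

\begin{proof}
For $\beta'>\beta$ and $R>t_0$, let
\[ \gamma(t)=\int_t^R\frac{c\,d\tau}{\sqrt{\tau^{2\beta'+2}-c^2}}\le\gamma_c(t)\le1\qquad(t_0\le t\le R). \]
It suffices to show that $u\le Ys$ in $D=\{t_0\le t<R,\ 0\le s<\gamma(t)\}$, since we can then let $R\to\infty$ and $\beta'\downarrow\beta$.

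Suppose not, and put
\[ \varphi=Ys+\frac\eta{\gamma(t)-s}. \]
For small $\eta>0$, the function $u-\varphi$ attains a positive maximum over $D$. As $u\le Ys$ on the parts of $D$ where $s=0$ or $t=t_0$, the maximum is attained at an interior point $x$ with $s>0$. Hence $D^2\varphi(x)\in\overline\Gamma_k$.

On the $(p+1)$-dimensional space $\R x'\times\R^p$, the function $s$ is linear near $x$. Within this space, let $\Sigma$ be the tangent space at $x$ to the level set of $s-\gamma(t)$. It has codimension $j$ in $\R^n$, so $D^2\varphi(x)|_\Sigma\in\overline\Gamma_l$ by (a). The eigenvalues of this restriction are a positive multiple of
\[ \Big(-\frac{\gamma''}{1+\gamma'^2},\,-\frac{\gamma'}t,\dots,-\frac{\gamma'}t\Big). \]
Since $-\gamma'/\sqrt{1+\gamma'^2}=ct^{-\beta'-1}$, this vector is a positive multiple of $(-\beta'-1,1,\dots,1)$. By \eqref{eq:radial}, its $l$-th symmetric function has the sign of $p/l-2-\beta'<0$, a contradiction.
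\end{proof}

\begin{lemma}\label{lem:alpha}
The limit $\alpha(Y)=\lim_{t\to\infty}t^\beta A_Y(t)$ exists in $[0,\infty]$. It is nondecreasing in $Y$, and $\alpha(Y)\to\infty$ as $Y\to\infty$.
\end{lemma}

\begin{proof}
If $0<c/\beta<\limsup t^\beta A_Y(t)$, then Lemma \ref{lem:cat} applies at some large $t_0$ and gives $\liminf t^\beta A_Y(t)\ge c/\beta$. So the limit exists, and its monotonicity is clear. Given any $c>0$, choose $t_0$ large enough that $\gamma_c(t_0)\le1$. By Lemma \ref{lem:lip}, $A_Y(t_0)=1$ for all large $Y$, and then $\alpha(Y)\ge c/\beta$.
\end{proof}

\subsection{The subcritical case}\label{S32}
The next lemma is the usual comparison with a quadratic polynomial on a thin set; see, for example, \cite{Ca93,CM17} for the Monge-Amp\`ere equation.

\begin{lemma}\label{lem:box}
If $\alpha(Y)>\rho>0$, then for all large $R$,
\begin{equation}\label{eq:box}
\rho^{\,j-l}R^{\,2l-\beta(j-l)}\le C(n,\beta)\,Y^k .
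\end{equation}
\end{lemma}

\begin{proof}
Let $w=\rho(3R)^{-\beta}$ and choose $x_0''$ with $|x_0''|=2R$. For large $R$ we have $w\le R$, and $A_Y\ge w$ on $[R,3R]$. Thus $u\le Yw$ on the set $\{|x'|\le w,\ |x''-x_0''|\le R\}$. Let
\[ \varphi=2Yw\Big(\frac{|x'|^2}{w^2}+\frac{|x''-x_0''|^2}{R^2}\Big). \]
The function $u-\varphi$ vanishes at the centre of this set and is negative on its boundary, so it has an interior maximum. Therefore
\[ 1\le S_k[\varphi]\le\binom nk(4Yw)^kw^{-2j}R^{-2l}, \]
which gives \eqref{eq:box}.
\end{proof}

If $(p/l-2)(j-l)<2l$, we can choose $\beta$ in \eqref{eq:beta} with $\beta(j-l)<2l$. Taking $Y$ with $\alpha(Y)>1$ and letting $R\to\infty$ in \eqref{eq:box}, we obtain a contradiction.

\subsection{The critical case}\label{S33}
Suppose now that $(p/l-2)(j-l)=2l$, that is, $p(j-l)=2jl$. Then $j>l$, and we take
\[ \beta=\frac pl-2=\frac{2l}{j-l}>0. \]
In this case \eqref{eq:box} gives only
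\begin{equation}\label{eq:finite}
\alpha(Y)\le CY^{k/(j-l)}<\infty .
\end{equation}
We show that the finiteness of all these limits leaves no room for a positive right-hand side. This is in the spirit of the treatment of critical exponents by Armstrong and Sirakov \cite{AS11}.

For $\rho>0$, define
\[ \phi(\rho)=\inf\{Y>0:\alpha(Y)>\rho\}. \]
By Lemma \ref{lem:alpha} and \eqref{eq:finite}, $\phi$ is finite, positive, nondecreasing and unbounded. It is also upper semicontinuous. Choose $\rho_1<\rho_2$ and $\eta$ with $0<\eta<\phi(\rho_2)-\phi(\rho_1)$. The function $\phi(\rho)-\eta/(\rho_2+1-\rho)$ attains its maximum over $[\rho_1,\rho_2+1)$ at some $\rho_*>\rho_1$. Thus a smooth, strictly increasing function $\psi$ touches $\phi$ from above at $\rho_*$. In particular, $\phi(\rho)<\phi(\rho_*)$ for $\rho<\rho_*$. If $\phi(\rho)<Y<\phi(\rho_*)$, then $\rho<\alpha(Y)\le\rho_*$. Hence
\begin{equation}\label{eq:approach}
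\alpha(Y)\to\rho_*\qquad\text{as }Y\uparrow\phi(\rho_*).
\end{equation}

Consider the anisotropic blow-down
\[ v_R(x)=R^\beta u(R^{-\beta}x',Rx''),\qquad
v(x)=\limsup_{R\to\infty,\ \tilde x\to x}v_R(\tilde x), \]
on the set $\{s>0,\ t>0\}$. By the definition of $A_Y$, we have $v_R\le Ys$ for $s\le R^\beta A_Y(Rt)$. Equality holds at $s=R^\beta A_Y(Rt)$ for large $R$, since then $A_Y(Rt)<1$ by \eqref{eq:finite}. Moreover, $R^\beta A_Y(Rt)\to\alpha(Y)t^{-\beta}$ locally uniformly in $t>0$. It follows that
\[ v\le s\,\phi(st^\beta),\qquad\text{and}\qquad v\ge Ys\quad\text{where }st^\beta=\alpha(Y). \]
Fix a point $x_*$ at which $st^\beta=\rho_*$. By \eqref{eq:approach} and the upper semicontinuity of $v$, the smooth function
\[ \varphi=s\,\psi(st^\beta) \]
touches $v$ from above at $x_*$.

Consequently, along a sequence $R\to\infty$, the functions $v_R-\varphi-|x-x_*|^4$ have local maxima at points $x_R\to x_*$. Let $M_R$ be the Hessian of $\varphi+|x-x_*|^4$ at $x_R$, and put $\delta=R^{-\beta-1}$. We return to $u$ and use Lemma \ref{lem:block}, with the notation introduced there. This gives
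\[ 1\le\sigma_k\big(R^\beta E_\delta M_RE_\delta\big)
=R^{k\beta}\delta^{2l}\big[\Theta_k(M_R)+O(\delta^2)\big]. \]
Since $R^{k\beta}\delta^{2l}=R^{\beta(j-l)-2l}=1$, we conclude that
\begin{equation}\label{eq:theta}
\Theta_k\big(D^2\varphi(x_*)\big)\ge1 .
\end{equation}

On the other hand, $\varphi=a\Psi(\omega)$, where $a=|x''|^{-\beta}$, $\omega=x'/a$ and $\Psi(\omega)=|\omega|\psi(|\omega|)$. Differentiation gives
\[ D^2\varphi=a^{-1}J^T(D^2\Psi)J+(\Psi-\omega\cdot D\Psi)\,(0\oplus D^2a),
\qquad J=\big(I_j\ \ -\omega\otimes Da\big). \]
The eigenvalues of $D^2a$ are proportional to $(-\beta-1,1,\dots,1)$, so $\sigma_l(D^2a)=0$ by \eqref{eq:radial}. Lemma \ref{lem:block} now gives $\Theta_k(D^2\varphi)=0$, contradicting \eqref{eq:theta}. This proves that \eqref{eq:cond} is necessary.

\subsection{The examples}\label{S34}
Assume \eqref{eq:cond}. Then $j>l$, so that $c:=2l/k\in(0,1)$. Let
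\[ v=s^{2-c}r^c,\qquad r^2=s^2+t^2. \]
For $s>0$, put
\[ \chi=\frac{s^2}{r^2}\in(0,1],\qquad q=2-c+c\chi,\qquad Q=q(q-1)+2c\chi(1-\chi). \]
A direct computation gives
\[ \frac{v_s}s=\frac{qv}{s^2},\qquad v_{ss}=\frac{Qv}{s^2},\qquad
\frac{v_t}t=\frac{cv}{r^2},\qquad v_{st}=\frac{c(q-2\chi)tv}{sr^2}. \]
Since $v$ is homogeneous of degree two, Euler's relations yield
\[ v_{tt}-\frac{v_{st}^2}{v_{ss}}=\frac1{t^2}\Big(2v-\frac{v_s^2}{v_{ss}}\Big)=\frac{cv}{r^2}\,\kappa,
\qquad\kappa=\frac{4\chi-q}Q . \]
These formulas extend to $t=0$ by continuity. By \eqref{eq:equiv},
\begin{equation}\label{eq:kappa}
\kappa\ge-\frac1{q-1}\ge-\frac1{1-c}=-\frac k{j-l}>1-\frac pl .
\end{equation}
In the notation of Lemma \ref{lem:block}, we have shown that
\[ D^2v=\Big(\frac sr\Big)^{-c}E_{s/r}ME_{s/r},\qquad M=J^TNJ+0\oplus S, \]
where $M$ is uniformly bounded, $N$ has eigenvalues $(Q,q,\dots,q)$, and $S$ has eigenvalues $c(\kappa,1,\dots,1)$. The matrix $N$ is uniformly positive definite. By \eqref{eq:radial} and \eqref{eq:kappa}, $S$ stays in a compact subset of $\Gamma_l$.

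The function \eqref{eq:example} is $C_0u_\varepsilon$, where $u_\varepsilon(x)=\varepsilon^{-c}v(x',\varepsilon x'')$. Evaluating $r$ and $M$ at $(x',\varepsilon x'')$, we have
\[ D^2u_\varepsilon=\delta^{-c}E_\delta ME_\delta,\qquad\delta=\frac{\varepsilon s}r\le\varepsilon . \]
For small $\varepsilon$, Lemma \ref{lem:block} shows that $D^2u_\varepsilon\in\Gamma_k$. Since $ck=2l$, it also gives
\[ S_k[u_\varepsilon]=\det N\,\sigma_l(S)+O(\varepsilon^2), \]
which lies between two positive constants independent of $x$ and $\varepsilon$. Moreover,
\[ D^2u_\varepsilon\ge\delta^{2-c}(0\oplus S)\ge-C\varepsilon^{2j/k}I. \]
The stated bounds on $\{x'\ne0\}$ follow for suitable $C_0$ and $\Lambda$.

Finally, $u\in C^1(\R^n)$, and $|D^2u|\le C|x'|^{-c}$ on bounded sets. As $c<1$, we have $u\in W^{2,1}_{\rm loc}(\R^n)$. The Hessians of its mollifications are therefore averages of matrices in the convex set $\{M\in\Gamma_k:\sigma_k(M)\ge1\}$. By (b), $S_k[u]\ge1$ on all of $\R^n$. This completes the proof of Theorem \ref{thm:dim}.\qed

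\section{The Liouville theorem}

We use two known estimates for smooth solutions of \eqref{eq:main} with $f=1$. The first is the interior gradient estimate \cite{Tr97}, \cite[Theorem 3.2]{CW01}, which bounds $|Du|$ in a ball in terms of $\sup|u|$ in a larger ball. The second is the Pogorelov estimate of Chou and Wang \cite[Theorem 4.1]{CW01}. It states that if $w$ is smooth and $k$-convex, $w>u$ in a bounded domain $\Omega$, and $w=u$ on $\partial\Omega$, then
\begin{equation}\label{eq:CW}
(w-u)^4|D^2u|\le C\quad\text{in }\Omega,
\end{equation}
where $C$ depends only on $n$, the diameter of $\Omega$, and the $C^1$ norms of $u$ and $w$. Our comparison function is of the type used by Mooney \cite{Mo21} for $k=2$.

\begin{proof}[Proof of Theorem \ref{thm:liouville}]
The functions $u_R(x)=R^{-2}u(Rx)$ solve the same equation. By \eqref{eq:growth} and the gradient estimate, they are locally bounded in $C^1$ for $R\ge1$. Along a sequence $R\to\infty$, they converge locally uniformly to a function $v$ satisfying
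\[ S_k[v]\ge1,\qquad b|x'|^2\le v\le B|x|^2, \]
where $x=(x',x'')\in\R^{k-1}\times\R^{n-k+1}$.

By Corollary \ref{cor}, $v$ does not vanish identically on $\{x'=0\}$. Hence $v(0,\cdot)$ has positive mean on some sphere $\{|x''|=r_0\}$. Harmonic polynomials are dense in the continuous functions on this sphere. So there are a harmonic polynomial $h(x'')$ and a number $\tau>0$ such that
\[ h(0)>0,\qquad h+\tau r_0^2<v(0,\cdot)\quad\text{on }\{|x''|=r_0\}. \]
Define
\[ w=h(x'')+\tau|x''|^2+L|x'|^2. \]
On $\overline B_{r_0}$, as $L\to\infty$,
\begin{align*}
S_i[w]&=\binom{k-1}i(2L)^i+O(L^{i-1})\qquad(1\le i\le k-1),\\
S_k[w]&=2(n-k+1)\tau\,(2L)^{k-1}+O(L^{k-2}).
\end{align*}
We fix $L$ so large that $D^2w\in\Gamma_k$ there.

The zeros of $v$ on $\partial B_{r_0}$ lie in $\{x'=0\}$, and $w<0$ at each of them. Therefore $\eta w<v$ on $\partial B_{r_0}$ for some small $\eta>0$, while $\eta w(0)>0=v(0)$. For large $R$ in the sequence, we then have $\eta w<u_R$ on $\partial B_{r_0}$, and $\eta w-u_R\ge c_1>0$ on a ball $B_{r_1}$. Here $c_1$ and $r_1$ are independent of $R$.

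Apply \eqref{eq:CW} to $u_R$ and $\eta w$ on the component of $\{\eta w>u_R\}$ containing $B_{r_1}$. We obtain $|D^2u|\le C$ in $B_{r_1R}$, and hence in $\R^n$. The equation is thus uniformly elliptic, and it is concave in the form $S_k^{1/k}[u]=1$. The Evans--Krylov estimate \cite[Chapter 17]{GT01} gives $[D^2u]_{C^\gamma(B_R)}\le CR^{-\gamma}$ for some $\gamma>0$. Letting $R\to\infty$, we conclude that $D^2u$ is constant.
\end{proof}

\appendix

\section{An inequality for symmetric functions}

The following is a form of Darroch's theorem \cite{Da64} on the mode of a sum of independent Bernoulli variables. We include a short proof, which uses Hoeffding's extremal argument \cite{Ho56}. Here $\sigma_0=1$, and $\sigma_{r+1}=0$ on $\R^r$.

\begin{lemma}\label{lem:darroch}
Let $\kappa_1,\dots,\kappa_r>0$ and $0\le m\le r$. If
\[ \sum_{i=1}^r\frac{\kappa_i}{1+\kappa_i}<m+\frac1{m+2}, \]
then $\sigma_{m+1}(\kappa)<\sigma_m(\kappa)$.
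\end{lemma}

\begin{proof}
It suffices to prove the weak inequality, since we can apply it to $(1+\eta)\kappa$ for small $\eta>0$. For $t\in[0,1]^r$, define $p_i(t)$ by
\[ \prod_{i=1}^r(1-t_i+t_iw)=\sum_ip_i(t)w^i. \]
When $t_i=\kappa_i/(1+\kappa_i)$, the sequence $(p_i(t))$ is a positive multiple of $(\sigma_i(\kappa))$. It is therefore enough to show that $g=p_{m+1}-p_m\le0$ on the set $\{\sum t_i=s\}$, for each $s<m+1/(m+2)$.

Among the maximisers of $g$ on this set, choose one with the fewest coordinates in $(0,1)$. As a function of any two coordinates, $g$ has the form $a+b(t_1+t_2)+ct_1t_2$. If $t_1\ne t_2$ both lie in $(0,1)$, maximality forces $c=0$. We could then move one of them to $0$ or $1$ without changing $g$ or $t_1+t_2$, contrary to our choice. Hence $h$ coordinates equal $1$, another $N$ have a common value $\tau\in(0,1)$, and the rest vanish.

Since $h\le s<m+1$, the integer $i=m-h$ lies in $[0,m]$. If $i\ge N$, then $p_{m+1}=0$. Otherwise $N\ge i+1$ and $N\tau<i+1/(i+2)$, so that
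\[ (N+1)\tau\le\frac{i+2}{i+1}\Big(i+\frac1{i+2}\Big)=i+1. \]
This gives
\[ \frac{p_{m+1}}{p_m}=\frac{(N-i)\tau}{(i+1)(1-\tau)}\le1. \qedhere \]
\end{proof}

\section{Block matrices}

Let $I_0=\{1,\dots,j\}$ and $E_\delta=\operatorname{diag}(I_j,\delta I_{n-j})$. For a symmetric $n\times n$ matrix $M$ with principal submatrices $M_I$, and for $i\ge j$, set
\[ \Theta_i(M)=\sum_{|I|=i,\ I\supset I_0}\det M_I . \]

\begin{lemma}\label{lem:block}
As $\delta\to0$, uniformly for bounded $M$,
\[
\sigma_i(E_\delta ME_\delta)=
\begin{cases}
\sigma_i(M_{I_0})+O(\delta^2),& i\le j,\\
\delta^{2(i-j)}\big[\Theta_i(M)+O(\delta^2)\big],& i\ge j.
\end{cases}
\]
Suppose that $M=J^TNJ+0\oplus S$, where $J=(I_j\ \ X)$ is a $j\times n$ matrix and $N,S$ are symmetric of sizes $j$ and $n-j$. Then $M_{I_0}=N$ and
\[ \Theta_i(M)=\det N\,\sigma_{i-j}(S). \]
\end{lemma}

\begin{proof}
The expansions follow from
\[ \sigma_i(E_\delta ME_\delta)=\sum_{|I|=i}\delta^{2|I\setminus I_0|}\det M_I. \]
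For the last identity, let $I\supset I_0$. Subtracting combinations of the first $j$ rows and columns from the others reduces $M_I$ to $N\oplus S_{I\setminus I_0}$. Summing the determinants over $I$ gives the result.
\end{proof}

\end{document}
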